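# Robust Adaptive Metropolis Is Stable Without Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Robust Adaptive Metropolis (RAM) algorithm, which learns the shape of its proposal distribution from acceptance probabilities. In dimension $d\ge2$, its existing theory either forces the proposal matrix into a prescribed compact set or assumes that it stays in one. Whether the unmodified algorithm is stable has been open since its introduction, even for the standard Gaussian target. We prove almost sure stability in every dimension and for every target acceptance rate, whenever the potential is a Lipschitz perturbation of a smooth, strongly convex function. The strong law of large numbers follows, together with convergence of the proposal matrix to the critical set of an explicit welfare function. Some tail condition is necessary: for Student targets and a range of standard step sizes, stability fails almost surely. The proof adapts the implicit bounding strategy that Yang, Liao, Gao and Kroer developed for online fair allocation.

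## 1 Introduction

We consider sampling from a density $\pi$ on $\mathbb R^d$ by random-walk Metropolis. The efficiency of this method depends on a proposal matrix $\Sigma$, whose best value is rarely known in advance. Adaptive samplers therefore tune $\Sigma$ during the run.

RAM (Vihola, 2012) is a standard way to do so. After each proposal, it stretches $\Sigma$ along the proposed direction if the acceptance probability exceeded a target $\alpha_*$, and shrinks it otherwise. The rule is cheap, is affine equivariant, and estimates no moments of $\pi$.

Nothing in this rule visibly prevents eigenvalues from tending to zero or infinity. The difficulty is circular. The updates are informative when the chain mixes, and the chain mixes when $\Sigma$ is well behaved. Existing proofs break the circle by constraining the eigenvalues, which requires prior knowledge of the scales that the algorithm is meant to learn. Laitinen and Vihola (2024) still impose this constraint. Wang et al. (2026) record that, to their knowledge, stability is unproved even for $\mathcal N(0,I_d)$ with $d\geq2$.

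### 1.1 Our Contributions

**Stability of unconstrained RAM.** For targets with Gaussian-type tails, the proposal matrix eventually remains in a deterministic compact set (Theorem 1). The target may be multimodal, asymmetric and nonsmooth. The algorithm does not need to know the set.

**Convergence.** For every target density, the mean update of RAM is a preconditioned gradient of an explicit function (Proposition 1). Together with stability, this identifies the possible limits of the proposal matrix. We also obtain the strong law and convergence of the acceptance rate (Theorem 2).

**Instability under heavy tails.** Theorem 3 shows that stability cannot hold for all targets. Table 1 summarizes the results.

| Target | Step size $t^{-\gamma}$ | Almost sure behavior |
|---|---|---|
| Gaussian-type tails | $0<\gamma\le1$ | Stable |
| Gaussian-type tails | $1/2<\gamma\le1$ | Strong law; acceptance rate tends to $\alpha_*$ |
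| Also elliptical and unimodal | $1/2<\gamma\le1$ | $\Sigma_t$ tends to a multiple of the shape matrix |
| Student with $\kappa$ degrees of freedom, $d=1$, Gaussian proposals | $0<\gamma<2/(2+\kappa)$ | Unstable |

*Table 1: Behavior of unconstrained RAM.*

**Technical Highlights.** Yang et al. (2024) remove a similar constraint from PACE, an algorithm for online fair allocation. Their *implicit bounding* argument uses the fact that an agent with little accumulated utility is favored in proportional terms. The iterates therefore enter a good region on their own, and the analysis of the constrained algorithm applies there.

We follow this strategy, with the principal axes of $\Sigma$ as agents and their variances as utilities. Two new steps are needed, because RAM has no built-in preference for starved axes. First, a Fourier identity shows that, in equilibrium, a starved axis has a strictly larger expected proportional increment than an active one. Second, a chain with a nearly singular proposal need not be in equilibrium. We show that any lasting departure from equilibrium lowers the potential $-\log\pi$, and that this decrease pays for the resulting bias.

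### 1.2 Relationship to the Literature

**Constrained RAM.** Vihola (2012) proves a strong law when adaptation is restricted to a compact set, and analyzes the mean update for elliptical targets. Laitinen and Vihola (2024) give a short proof for constrained eigenvalues and compact support. General stabilization devices, such as reprojection (Andrieu and Moulines, 2006), also modify the algorithm.

**Unconstrained scale adaptation.** The closest stability theorem is due to Vihola (2011a). It concerns a single scalar scale, which is essentially RAM with $d=1$, and requires $\alpha_*<1/2$. It covers tails that we do not, including certain compactly supported targets. A scalar scale cannot become ill conditioned, which is the main difficulty here. Saksman and Vihola (2010) and Vihola (2011b) remove constraints from the Adaptive Metropolis algorithm of Haario et al. (2001). That algorithm uses an empirical covariance, and their arguments do not apply to the multiplicative update of RAM.

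**Lyapunov methods.** Adding a parameter potential to a state potential weighted by the step size is an idea of Andrieu, Tadić and Vihola (2015). Testing a drift against invariant measures on a boundary comes from stochastic persistence theory (Benaïm, 2018). We also use exponential drift bounds as in Hajek (1982), the classical entropy production inequality, and the Poisson equation method of Andrieu and Moulines (2006).

## 2 Preliminaries

**Notations.** We write $|\cdot|$ for the Euclidean norm and $\preceq$ for the semidefinite order. The letters $c,C$ denote positive constants that may change between occurrences. Compact sets of proposal matrices are always subsets of the open cone of positive definite matrices.

### 2.1 Sampling Setup

The target is $\pi\propto e^{-f}$, normalized so that $f\ge0$.

**Definition 1 (Gaussian-type tails).** The target has Gaussian-type tails if $f=f_0+w$, where $f_0$ is $\mu$-strongly convex with $L$-Lipschitz gradient, and $w$ is $L$-Lipschitz, for some $\mu,L>0$.

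This class contains all smooth, strongly log-concave targets and all finite Gaussian mixtures with a common covariance. It also contains every posterior with a Gaussian prior and a Lipschitz log-likelihood, such as logistic regression or regression with Laplace or Student errors.

Proposals are generated from $U=\sqrt\zeta\,N$, where $N\sim\mathcal N(0,I_d)$ and $\zeta>0$ is an arbitrary independent random variable. This covers Gaussian and Student proposals. We write $q$ for the density of $U$ and put $u=U/|U|$.

The step sizes $\eta_t\in(0,1]$ are nonincreasing and satisfy
$$\sum_t\eta_t=\infty,\qquad \eta_{t+1}/\eta_t\to1,\qquad \eta_t\log t\to0. \tag{1}$$
The usual choice $\eta_t=\min\{1,d\,t^{-2/3}\}$ is included.

### 2.2 Stability

**Definition 2 (Implicit bound event).** For a compact set $\mathcal K$ and a time $s$, let
$$\mathcal A_{\mathcal K,s}=\{\Sigma_t\in\mathcal K\text{ for all }t\ge s\}.$$
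A run is *stable* if it belongs to one of these events.

## 3 The RAM Algorithm

> **Algorithm 1: RAM (unconstrained).**
> **Input:** $X_1\in\mathbb R^d$, $\Sigma_1\succ0$, and $\alpha_*\in(0,1)$. For $t=1,2,\dots$:
>
> 1. Draw an independent copy $U_t$ of $U$. Set $u_t=U_t/|U_t|$ and $Z_t=\Sigma_t^{1/2}U_t$.
> 2. With probability $\alpha_t=\min\{1,\pi(X_t+Z_t)/\pi(X_t)\}$, set $X_{t+1}=X_t+Z_t$. Otherwise set $X_{t+1}=X_t$.
> 3. Set $\Sigma_{t+1}=\Sigma_t^{1/2}\big(I+\eta_t(\alpha_t-\alpha_*)u_tu_t^\top\big)\Sigma_t^{1/2}$.

Implementations use a Cholesky factor in place of $\Sigma_t^{1/2}$. By spherical symmetry, this gives the same law. Let $\mathcal F_t$ be the history before $U_t$ is drawn. The *frozen chain* omits step 3, and we denote its kernel by $P_\Sigma$.

We give two interpretations of the update. Their proofs are in Appendix A.

### 3.1 Fairness Interpretation of RAM

If $v$ is a unit eigenvector of $\Sigma_t$, step 3 increases the variance in direction $v$ by the proportion $\eta_t(\alpha_t-\alpha_*)(v\cdot u_t)^2$. Suppose some axes have negligible variance, so that the chain moves within a translate of a subspace $E$. If it is in equilibrium there, the next lemma compares the expected increments. We write $y'$ for the orthogonal projection of $y$ onto $E$.

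**Lemma 1 (Starved axes gain the most).** *Let $\rho$ be a probability density on a subspace $E\ne\{0\}$, and let*
$$a(y)=\int_E\min\{\rho(p),\rho(p+y')\}\,dp .$$
*Then $\mathbb E[a(U)uu^\top]=c_\rho I-\Gamma$, where $c_\rho$ is a scalar, $\Gamma\succeq0$, and $\ker\Gamma=E^\perp$.*

Thus every axis receives a common proportional increment, and only the active axes pay a deduction. The density $\rho$ need not be unimodal.

### 3.2 Gradient Interpretation of RAM

Now take $\rho=\pi$ in the definition of $a$. The mean update in equilibrium is
$$h(\Sigma)=\Sigma^{1/2}\,\mathbb E\big[(a(\Sigma^{1/2}U)-\alpha_*)uu^\top\big]\,\Sigma^{1/2}.$$
Let $\chi$ be the product of $\zeta$ and an independent $\mathrm{Beta}(d/2,1)$ variable, and define
$$m(\Sigma)=\mathbb E\,a(\sqrt\chi\,\Sigma^{1/2}N)-\alpha_*,\qquad \Phi(\Sigma)=\sqrt{\det\Sigma}\;m(\Sigma).$$

**Proposition 1.** *For every density $\pi$, the function $\Phi$ is smooth and*
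$$h(\Sigma)=\frac{2}{d\sqrt{\det\Sigma}}\;\Sigma\,\nabla\Phi(\Sigma)\,\Sigma .$$

On average, RAM therefore ascends the Nash product of the axis lengths, multiplied by an acceptance surplus. This does not imply stability, since $h$ describes the algorithm only while the chain mixes.

## 4 Gaussian-Type Tails

Throughout this section, $\pi$ satisfies Definition 1 and the step sizes satisfy (1). Full proofs are in Appendix B.

### 4.1 Stability and Convergence

**Theorem 1 (Stability).** *There is a compact set $\mathcal K$, depending only on $\pi$, $q$ and $\alpha_*$, such that for every initial condition,*
$$\lim_{s\to\infty}\Pr[\mathcal A_{\mathcal K,s}]=1.$$

On the event $\mathcal A_{\mathcal K,s}$, RAM coincides with a constrained algorithm. This yields the following consequences.

**Theorem 2 (Convergence).** *Suppose also that $\sum_t\eta_t^2<\infty$. Each of the following holds almost surely.*

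1. *For any given measurable $G$ with $|G|\le Ce^{f/4}$, we have $n^{-1}\sum_{t\le n}G(X_t)\to\pi(G)$.*
2. *Every limit point of $(\Sigma_t)$ is a critical point of $\Phi$, and $n^{-1}\sum_{t\le n}\alpha_t\to\alpha_*$.*
3. *If $\pi(x)$ is a nonincreasing function of $(x-x_0)^\top\Sigma_\pi^{-1}(x-x_0)$, then $\Sigma_t\to\lambda_*\Sigma_\pi$. Here $\lambda_*$ is the unique scale with stationary acceptance rate $\alpha_*$.*

In particular, on a Gaussian target RAM learns the covariance up to the intended scale, from any starting point.

### 4.2 Proof of Theorem 1, Major Lemmas

We measure inequality among the axes by
$$V(\Sigma)=\log\operatorname{tr}\Sigma+\log\operatorname{tr}\Sigma^{-1}+\varphi(\log\operatorname{tr}\Sigma).$$
Here $\varphi$ is even, convex and $C^2$, with $\varphi=0$ on $[0,b]$ and $\varphi'=1$ on $[b+1,\infty)$. The constant $b$ is fixed in Lemma 3. The function $V$ is nonnegative and has compact sublevel sets.

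Put $A=\Sigma/\operatorname{tr}\Sigma$, $B=\Sigma^{-1}/\operatorname{tr}\Sigma^{-1}$ and $\sigma=\varphi'(\log\operatorname{tr}\Sigma)$. Replacing $\Sigma$ by $\Sigma^{1/2}(I+suu^\top)\Sigma^{1/2}$ multiplies the two traces by $1+s\,u^\top Au$ and $1-\frac{s}{1+s}u^\top Bu$. For $|s|\le1/2$, the change in $V$ is therefore
$$s\,u^\top\big((1+\sigma)A-B\big)u+O(s^2), \tag{2}$$
uniformly in $\Sigma$.

**Environments.** To take limits as $\Sigma$ degenerates or $x$ escapes, we view the target from the current state. An *environment* is a tuple $e=(S,A,B,g,\psi,\omega)$ with the following entries:

- positive semidefinite matrices $S,A,B$ with $\operatorname{tr}A=\operatorname{tr}B=1$ and $(\operatorname{tr}S^2)A=S^2$;
- a vector $g\in\mathbb R^d$;
- a $\mu$-strongly convex function $\psi$ with $L$-Lipschitz gradient, $\psi(0)=0$ and $\nabla\psi(0)=0$;
- an $L$-Lipschitz function $\omega$ with $\omega(0)=0$.

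We use locally uniform convergence of $\psi$, $\nabla\psi$ and $\omega$. By Arzelà–Ascoli, closed sets of environments with bounded $S$ and $g$ are compact. An environment is *singular* if $SB=0$.

Write $\psi_z(v)=\psi(z+v)-\psi(z)-\nabla\psi(z)\cdot v$ and $\omega_z(v)=\omega(z+v)-\omega(z)$. Define $(f_0)_z$ and $w_z$ in the same two ways. A state $(x,\Sigma)$ gives the environment
$$e(x,\Sigma)=\big(\Sigma^{1/2},A,B,\Sigma^{1/2}\nabla f_0(x),(f_0)_x,w_x\big).$$
For a general environment and $y\in\mathbb R^d$, define
$$F_e(y)=g\cdot y+\psi(Sy)+\omega(Sy),\qquad \alpha_e(y)=\min\{1,\exp(-F_e(y))\},$$
$$T_ye=\big(S,A,B,\,g+S\nabla\psi(Sy),\,\psi_{Sy},\,\omega_{Sy}\big).$$
Direct substitution gives $T_yT_v=T_{y+v}$ and $F_{T_ye}(v)=F_e(y+v)-F_e(y)$. For $e=e(x,\Sigma)$, we have $F_e(y)=f(x+Sy)-f(x)$ and $T_ye=e(x+Sy,\Sigma)$.

The frozen chain thus extends to all environments. It moves from $e$ to $T_Ue$ with probability $\alpha_e(U)$, and otherwise stays. This kernel is Feller by dominated convergence. We track two drifts:
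$$D(e)=\mathbb E\big[(\alpha_e(U)-\alpha_*)\,u^\top((1+\sigma)A-B)u\big],$$
$$J_M(e)=\mathbb E\big[\alpha_e(U)\max\{F_e(U),-M\}\big].$$
Here $M\geq1$ and $\sigma=\varphi'(\log\operatorname{tr}S^2)$, with $\sigma=-1$ when $S=0$. The function $D$ is the drift of $V$ per unit step size, and $J_M$ is a truncated drift of $f$. Both are bounded and continuous, with $|D|\le2$ and $J_M\le1$. As $M\to\infty$, $J_M$ decreases to a limit $J\in[-\infty,1]$.

The first lemma handles large proposals and steep slopes.

**Lemma 2 (Extreme environments).**

1. *There is a function $\varepsilon(\Lambda)$, tending to zero as $\Lambda\to\infty$, such that $\mathbb E\,\alpha_e(U)+J_1(e)\le\varepsilon(\Lambda)$ whenever $\operatorname{tr}S^2\ge\Lambda$.*
2. *For all $M$ and $\Lambda$, there is $r$ such that $J_M(e)\le1-M/3$ whenever $\operatorname{tr}S^2\le\Lambda$ and $|g|\ge r$.*

The second lemma is the central step. In every stationary regime with a starved axis, either inequality decreases or the chain moves downhill.

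**Lemma 3 (Negative drift on singular environments).** *For $b$ large enough, there is $K\ge2$ such that*
$$\int(D+KJ)\,dQ<0$$
*for every invariant probability measure $Q$ carried by the singular environments.*

The third lemma turns this into a uniform statement over a fixed number of steps.

**Lemma 4 (Drift over a window).** *There are constants $\ell,M,R$ such that, whenever $V(\Sigma)+f(x)\ge R$, the frozen chain $(e_k)$ started at $e_0=e(x,\Sigma)$ satisfies*
$$\sum_{k=0}^{\ell-1}\mathbb E\,(D+KJ_M)(e_k)\le-1 .$$

Theorem 1 follows by applying Lemma 4 to the potential $V(\Sigma_t)+K\eta_tf(X_t)$.

## 5 Heavy Tails

RAM does not need the target to have a covariance, which is one of its attractions. However, heavy tails can destroy stability.

**Theorem 3 (Instability).** *Let $d=1$, $\pi(x)\propto(1+x^2)^{-(1+\kappa)/2}$ with $\kappa>0$, and $U\sim\mathcal N(0,1)$. If $\eta_t=t^{-\gamma}$ with $0<\gamma<2/(2+\kappa)$, then RAM is almost surely unstable, for every $\alpha_*$ and every initial condition.*

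This includes the Cauchy target with $\gamma<2/3$, and the usual exponent $\gamma=2/3$ with $\kappa<1$. The chain makes rare excursions into a region where the target is almost flat. Some last much longer than $1/\eta_t$, and the proposal variance grows throughout them. The theorem concerns stability and does not assert that the law of large numbers fails. Its proof is in Appendix C.

## 6 Future Work

Our results leave open exponential tails, tails lighter than Gaussian, and hard boundaries. In those cases the natural proposal scale varies with the state, so $V$ would have to depend on $x$. The set $\mathcal K$ comes from a compactness argument, and we give no bound on its dependence on $d$. It would also be useful to know for which nonelliptical targets $\Phi$ has a unique critical point.

## A Missing Proofs in Section 3

### A.1 Proof of Lemma 1

We have
$$a(y)=\int_0^\infty\!\!\int_E\mathbf 1\{\rho(p)>s\}\,\mathbf 1\{\rho(p+y')>s\}\,dp\,ds .$$
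This is a mixture of autocorrelations, so $a$ is even and positive definite. Also $a(y)=1-\frac12\|\rho-\rho(\cdot+y')\|_1$, so $a$ is continuous and tends to zero as $|y'|\to\infty$. By Bochner's theorem, $a(y)=\int\cos(\xi\cdot y)\,\nu(d\xi)$ for a probability measure $\nu$ on $E$.

Write $uu^\top=\int_0^\infty NN^\top e^{-s|N|^2}ds$. With $r=1/(1+2s)$, Gaussian integration gives
$$\mathbb E\big[\cos(\xi\cdot N)NN^\top e^{-s|N|^2}\big]=r^{d/2}(rI-r^2\xi\xi^\top)e^{-r|\xi|^2/2}.$$
Integrate using $|ds|=dr/(2r^2)$, replace $\xi$ by $\sqrt\zeta\,\xi$, and average over $\zeta$. This yields
$$\mathbb E\big[\cos(\xi\cdot U)uu^\top\big]=\frac1d\,\mathbb E\big[(I-\chi\xi\xi^\top)e^{-\chi|\xi|^2/2}\big]. \tag{3}$$
Hence the decomposition holds with
$$\Gamma=\frac1d\,\mathbb E\int\chi\,\xi\xi^\top e^{-\chi|\xi|^2/2}\,\nu(d\xi).$$
This matrix vanishes on $E^\perp$. If $v\in E$ and $v^\top\Gamma v=0$, then $\xi\cdot v=0$ for $\nu$-almost every $\xi$. Thus $a(sv)=1$ for all $s$, which forces $v=0$. ∎

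### A.2 Proof of Proposition 1

Let $\nu$ be the measure above for $\rho=\pi$. Then
$$m(\Sigma)=\mathbb E\int e^{-\chi\,\xi^\top\Sigma\xi/2}\,\nu(d\xi)-\alpha_*.$$
Derivatives of order $k$ of the integrand are bounded by $C_k\lambda_{\min}(\Sigma)^{-k}$, so $m$ is smooth. Applying (3) to $\Sigma^{1/2}\xi$ gives $d\cdot h(\Sigma)=m\Sigma+2\Sigma(\nabla m)\Sigma$. Finally, $\nabla\Phi=\sqrt{\det\Sigma}\,(\frac12m\Sigma^{-1}+\nabla m)$. ∎

## B Missing Results and Proofs in Section 4

### B.1 Proof of Lemma 2

Write $F=F_e(U)$. For every $M\ge1$,
$$\mathbb E\,\alpha_e(U)+J_1(e)=\mathbb E\big[\alpha_e(U)(1+F)\mathbf 1\{F>-1\}\big]\le\Pr[|F|\le M]+(1+M)e^{-M}.$$
Let $\lambda\ge\Lambda/d$ be the largest eigenvalue of $S^2$, with unit eigenvector $v$. Condition on $\zeta$ and on the component of $N$ orthogonal to $v$. Then $F$ is a function of $s=\sqrt\lambda\,v\cdot U\sim\mathcal N(0,\lambda\zeta)$.

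This function is the sum of a $\mu$-strongly convex function and an $L$-Lipschitz one. At distance more than $(L+1)/\mu$ from the minimizer of the convex part, it is monotone on each side, with slope at least one in absolute value. So $\{s:|F|\le M\}$ has measure at most $2(L+1)/\mu+4M$. Therefore
$$\Pr[|F|\le M]\le\mathbb E\min\{1,CM/\sqrt{\lambda\zeta}\}.$$
Letting $\Lambda\to\infty$ and then $M\to\infty$ proves part 1.

For part 2, bounded $S$ gives $|F-g\cdot U|\le C(1+|U|^2)$. Hence $\Pr[F\le-M]$ and $\Pr[F\ge M]$ both tend uniformly to $1/2$ as $|g|\to\infty$. Now use $J_M\le1-M\Pr[F\le-M]$. ∎

We record two consequences. If $\operatorname{tr}S^2\ge\max\{\Lambda,e^{b+1}\}$, then $\sigma=1$ and $D\le2\,\mathbb E\,\alpha_e(U)-\alpha_*/d$. So for $K\ge2$,
$$D+KJ_1\le K\varepsilon(\Lambda)-\alpha_*/d. \tag{4}$$

Next, let $Q_j$ be probability measures on $\{\operatorname{tr}S^2\le\Lambda\}$. Then
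$$\liminf_j\int J_M\,dQ_j\ge-2\ \text{ for all }M\quad\Longrightarrow\quad(Q_j)\text{ is tight}. \tag{5}$$
Indeed, part 2 gives $\limsup_jQ_j(|g|\ge r)\le9/M$.

### B.2 Proof of Lemma 3

We first show that a stationary chain which does not move downhill must be in equilibrium.

**Lemma 5 (Dissipation).** *Let $E$ be a subspace, let $G:E\to\mathbb R$ be continuous, and let $\bar g\in E^\perp$. Put*
$$F(p,y)=G(p+y')-G(p)+\bar g\cdot y,\qquad \alpha=\min\{1,e^{-F}\}.$$
*Consider the chain on $E$ that moves from $p$ to $p+U'$ with probability $\alpha(p,U)$. If $p$ has an invariant law $\rho$, then $\mathbb E[\alpha F]\le0$. Equality implies $\bar g=0$ and $\rho\propto e^{-G}$.*

*Proof.* When $E=\{0\}$, read Lebesgue measure on $E$ as counting measure. Let $r(p)>0$ be the total acceptance probability at $p$. Invariance says that $r(p)\rho(dp)$ is the measure of arrivals by accepted moves. This measure has a positive density, so $\rho$ has one too.

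Put $j(p,y)=\rho(p)q(y)\alpha(p,y)$ and $\Delta=\log\rho(p+y')-\log\rho(p)$. The involution $(p,y)\mapsto(p+y',-y)$ preserves Lebesgue measure and transforms $j$ into $je^{F+\Delta}$. Hence
$$\int j\,(e^{F+\Delta}-1)=0. \tag{6}$$

We may assume $\int jF>-\infty$. Then $F$ is $j$-integrable, and by (6) so is $\Delta^+$. By invariance, the increment of any truncation of $\log\rho$ has $j$-integral zero. Monotone convergence gives $\int j\Delta^+=\int j\Delta^-$, so $\int j\Delta=0$.

The inequality $s\le e^s-1$ and (6) now give $\int jF\le0$. Equality forces $F=-\Delta$ almost everywhere. Since $\Delta$ depends on $y$ only through $y'$, we get $\bar g=0$. It follows that $G+\log\rho$ is constant almost everywhere. ∎

**Step 1. Reduction to a subspace.** Given $e$, let $E=\operatorname{range}S$. Let $y_0(e)$ be the unique minimizer of $g\cdot y+\psi(Sy)$ over $E$. This map is Borel, being continuous on each set where the rank of $S$ is constant. It satisfies $y_0(T_ye)=y_0(e)-y'$.

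Put $\bar e=T_{y_0(e)}e$ and $p=-y_0(e)$. Since $T_y=T_{y'}$, a shift by $y$ leaves $\bar e$ unchanged and replaces $p$ by $p+y'$. By minimality, the vector $\bar g$ of $\bar e$ lies in $E^\perp$. Thus $p$ follows the chain of Lemma 5, with $G(p)=\bar\psi(Sp)+\bar\omega(Sp)$.

Let $Q$ be invariant. For almost every $\bar e$, the conditional law of $p$ is invariant for this chain. Lemma 5 gives
$$\int J\,dQ\le0. \tag{7}$$

**Step 2. Equality in (7) implies $\int D\,dQ<0$ for singular $Q$.** Under equality, for almost every $\bar e$ the conditional mean of $J$ is zero, $\bar g=0$, and $p$ has density $\rho\propto e^{-G}$. Fix such an $\bar e$.

If $S=0$, every proposal is accepted and $\sigma=-1$. Then $D=-(1-\alpha_*)/d<0$.

Otherwise, let $a$ be the function of Lemma 1 for $\rho$. Since $\mathbb E\,u^\top(A-B)u=0$, the conditional mean of $D$ is
$$\mathbb E\big[a(U)\,u^\top(A-B)u\big]+\sigma\,\mathbb E\big[(a(U)-\alpha_*)\,u^\top Au\big]. \tag{8}$$
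The range of $A$ is $E$, and the range of $B$ lies in $E^\perp$ because $SB=0$. By Lemma 1, the first term equals $-\operatorname{tr}(\Gamma A)<0$.

We choose $b$ so that the second term is nonpositive. Recall that $0\le u^\top Au\le1$ and $\mathbb E\,u^\top Au=1/d$.

- If $\sigma>0$, then $\operatorname{tr}S^2>e^b$. The conditional mean of $J_1\ge J$ is nonnegative, so Lemma 2 gives $\mathbb E\,a(U)\le\varepsilon(e^b)$. We require $2\varepsilon(e^b)<\alpha_*/d$.
- If $\sigma<0$, then $\operatorname{tr}S^2<e^{-b}$. The variable $Sp$ has density proportional to $e^{-\bar\psi-\bar\omega}$ on $E$. Its first moment is bounded in terms of $d,\mu,L$, because $\frac\mu2|z|^2-L|z|\le\bar\psi(z)+\bar\omega(z)\le\frac L2|z|^2+L|z|$. Moreover, $1-\alpha\le|F|\le L|SU|(1+|Sp|+|SU|)$. Hence
$$\mathbb E[1-a(U)]\le\mathbb E\min\{1,C(|SU|+|SU|^2)\}.$$
We take $b$ large enough that this is below $(1-\alpha_*)/d$.

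With these choices, (8) is negative.

**Step 3. Choosing $K$.** The frozen chain preserves $S$. So it suffices to treat separately the invariant measures on $\{\operatorname{tr}S^2>e^{b+1}\}$ and on its complement.

In the first case, (7) and (4) give, for every $K\ge2$,
$$\int(D+KJ)\,dQ\le\int(D+2J_1)\,dQ\le2\varepsilon(e^b)-\alpha_*/d<0.$$

In the second case, suppose that each integer $K\ge2$ has a counterexample $Q_K$. By (7), $\int D\,dQ_K\ge0$. Also $\int J_M\,dQ_K\ge-2/K$ for every $M$. By (5), a subsequence converges weakly to some $Q$.

The limit is invariant by the Feller property, and is carried by the closed set of singular environments. It satisfies $\int D\,dQ\ge0$, and $\int J_M\,dQ\ge0$ for all $M$. Monotone convergence gives equality in (7), which contradicts Step 2. ∎

### B.3 Proof of Lemma 4

We first claim that there is an integer $j$ such that, for all $x$,
$$V(\Sigma)\ge j\quad\Longrightarrow\quad\sum_{k<j}\mathbb E\,(D+KJ_j)(e_k)\le-1. \tag{9}$$
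Suppose not, and choose a counterexample $(x_j,\Sigma_j)$ for every $j$. Let $Q_j$ be the average of the laws of $e_0,\dots,e_{j-1}$. For $j\ge M$,
$$\int(D+KJ_M)\,dQ_j>-1/j. \tag{10}$$

By (4) and (10) with $M=1$, the traces $\operatorname{tr}\Sigma_j$ are bounded. Since $V(\Sigma_j)\to\infty$, we must have $\lambda_{\min}(\Sigma_j)\to0$. The corresponding matrices satisfy $\|S_jB_j\|\le\lambda_{\min}(\Sigma_j)^{1/2}\to0$.

By (10) and (5), $(Q_j)$ has a weak limit point $Q$, which is carried by the singular environments. One frozen step changes $Q_j$ by at most $1/j$ in total variation, so $Q$ is invariant. Passing to the limit in (10) and then letting $M\to\infty$ gives $\int(D+KJ)\,dQ\ge0$. This contradicts Lemma 3 and proves (9).

Set $\ell=j$, and choose $M\ge j$ with $\ell(2+K)-KM/3\le-1$. Since $J_M\le J_j$, the lemma holds when $V(\Sigma)\ge j$.

On the compact set $\{V\le j\}$, the vector $g=\Sigma^{1/2}\nabla f_0(x)$ tends uniformly to infinity as $f(x)\to\infty$. For large $R$, Lemma 2 gives $J_M(e_0)\le1-M/3$. The bounds $D\le2$ and $J_M\le1$ on the remaining terms finish the proof. ∎

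### B.4 Proof of Theorem 1

**Step 1. Comparison with the frozen chain.** Write $H(x,\Sigma)=(D+KJ_M)(e(x,\Sigma))$. Suppose $e^{-\delta}\Sigma\preceq\widetilde\Sigma\preceq e^\delta\Sigma$ with $\delta\le1$. Conditioning on $\zeta$ and applying Pinsker's inequality shows that the two proposal laws are within $C\delta$ in total variation. The same then holds for the two Metropolis kernels.

In terms of $z=\Sigma^{1/2}U$,
$$u^\top Au=\frac{|z|^2}{\operatorname{tr}\Sigma\;\,z^\top\Sigma^{-1}z},\qquad u^\top Bu=\frac{|\Sigma^{-1}z|^2}{\operatorname{tr}\Sigma^{-1}\;z^\top\Sigma^{-1}z}.$$
For fixed $z$, both expressions and $\sigma$ change by at most $C\delta$ when $\Sigma$ is replaced by $\widetilde\Sigma$. For the second expression, use
$$|(\widetilde\Sigma^{-1}-\Sigma^{-1})z|\le C\delta\,\big(\operatorname{tr}\Sigma^{-1}\;z^\top\Sigma^{-1}z\big)^{1/2}.$$
Thus $|H(x,\widetilde\Sigma)-H(x,\Sigma)|\le C\delta$, uniformly in $x$ and $\Sigma$.

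**Step 2. Drift of the joint potential.** Let $\Psi_n=V(\Sigma_n)+K\eta_nf(X_n)\ge0$. Since $\eta_n$ is nonincreasing and $f\ge0$, we have $\Psi_{n+\ell}-\Psi_n\le\eta_nY_n$, where
$$Y_n=\sum_{t=n}^{n+\ell-1}\left[\frac{V(\Sigma_{t+1})-V(\Sigma_t)}{\eta_n}+K\max\{f(X_{t+1})-f(X_t),-M\}\right].$$
By (1) and (2), the summand at time $t$ has conditional mean $H(X_t,\Sigma_t)+o(1)$, uniformly in the state.

Within the window, Step 1 applies to $\Sigma_t$ and $\Sigma_n$ with $\delta=O(\eta_n)$. So $\mathbb E[Y_n\mid\mathcal F_n]$ differs by $o(1)$ from the sum in Lemma 4. Once $K\eta_n\le1$, the inequality $\Psi_n\ge R$ implies the hypothesis of that lemma. Hence there is a deterministic $n_0$ such that, for $n\ge n_0$,
$$\mathbb E[Y_n\mid\mathcal F_n]\le-1/2\qquad\text{on }\{\Psi_n\ge R\}. \tag{11}$$

The Metropolis rule gives $\Pr[f(X_{t+1})-f(X_t)>s\mid\mathcal F_t]\le e^{-s}$ for $s\geq0$. Therefore $\mathbb E[e^{Y_n/(2K)}\mid\mathcal F_n]\le C$. Also $Y_n\ge-C$. A second-order expansion now provides $\theta\in(0,1/(4K)]$ such that
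$$\mathbb E[e^{sY_n}\mid\mathcal F_n]\le1-s/2+Cs^2\le1\qquad\text{on }\{\Psi_n\ge R\} \tag{12}$$
for all $s\in[0,\theta]$.

**Step 3. Excursions.** Observe $\Psi$ along the times $n_0+\ell\mathbb N$. The step sizes have infinite sum along these times. By (11) and $\Psi\ge0$, the process almost surely falls below $R$ infinitely often.

Suppose $\Psi_n<R$ at such a time $n$. Consider $\exp(\theta(\Psi_k-R)/\eta_n)$ for $k=n+\ell,n+2\ell,\dots$, stopped when $\Psi_k<R$. Its first term has conditional mean at most $C$. It is a supermartingale by (12), because $\eta_k\le\eta_n$. The maximal inequality shows that this excursion reaches $R+1$ with probability at most $Ce^{-\theta/\eta_n}$.

These probabilities are summable by (1). By Borel–Cantelli, $\Psi_n<R+1$ at all sufficiently late observation times. Between observation times, $V$ changes by $O(\eta_n)$. The theorem follows with $\mathcal K=\{V\le R+2\}$. ∎

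### B.5 Proof of Theorem 2

By Theorem 1, it suffices to work on $\mathcal A_{\mathcal K,s}$ for a fixed $s$. Define a constrained algorithm that resets $\Sigma_s$ into $\mathcal K$ if necessary, and afterwards skips every update that would leave $\mathcal K$. It agrees with RAM on this event. Steps 1 and 2 concern this algorithm.

**Step 1. Uniform ergodicity on $\mathcal K$.** For $\beta\in\{1/4,1/2\}$,
$$e^{-\beta f(x)}P_\Sigma e^{\beta f}(x)=\mathbb E\big[1+\alpha(e^{\beta F}-1)\big].$$
The integrand is at most $2$. It tends to $0$ as $F\to-\infty$ and to $1$ as $F\to\infty$. As in Lemma 2, the expectation tends to $1/2$ as $|x|\to\infty$, uniformly on $\mathcal K$. Thus
$$P_\Sigma e^{\beta f}\le\tfrac23e^{\beta f}+C.$$
With $W=e^{f/4}$, this gives $\sup_t\mathbb E\,W(X_t)^2<\infty$. On bounded sets, the kernels have a common one-step minorization.

We use Harris' theorem in the form of Hairer and Mattingly (2011). A geometric drift for $W$, with a minorization on its sublevel sets, implies $\|P_\Sigma^k-\pi\|_W\le Cr^k$ for some $r<1$. The constants depend only on those of the drift and minorization. Here $\|\cdot\|_W$ is the operator norm induced by $\sup|G|/W$.

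Consequently $\mathcal R_\Sigma=\sum_{k\ge0}(P_\Sigma^k-\pi)$ is bounded uniformly on $\mathcal K$. Since $\alpha\,W(x+z)\le W(x)$, the total variation estimate in B.4 gives $\|P_\Sigma-P_{\widetilde\Sigma}\|_W\le C\|\Sigma-\widetilde\Sigma\|$. The identity
$$\mathcal R_\Sigma-\mathcal R_{\widetilde\Sigma}=\mathcal R_\Sigma(P_\Sigma-P_{\widetilde\Sigma})\mathcal R_{\widetilde\Sigma}$$
shows that $\mathcal R_\Sigma$ is Lipschitz on $\mathcal K$.

**Step 2. Averaging.** Let $\Sigma\mapsto G_\Sigma$ be bounded and Lipschitz on $\mathcal K$ in the $W$-norm. Let $\gamma_t>0$ be nonincreasing and square summable. We claim that
$$\sum_t\gamma_t\big(G_{\Sigma_t}(X_t)-\pi(G_{\Sigma_t})\big)\quad\text{converges almost surely.} \tag{13}$$
With $\hat G_t=\mathcal R_{\Sigma_t}G_{\Sigma_t}$, the expression in parentheses equals
$$\big[\hat G_t(X_{t+1})-P_{\Sigma_t}\hat G_t(X_t)\big]+\big[(\hat G_{t+1}-\hat G_t)(X_{t+1})\big]+\big[\hat G_t(X_t)-\hat G_{t+1}(X_{t+1})\big].$$
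The first terms are martingale differences with bounded second moments. The second have absolute mean $O(\eta_t)$, and $\sum_t\gamma_t\eta_t<\infty$. The third are handled by summation by parts, since $\sum_t(\gamma_t-\gamma_{t+1})<\infty$ and $\gamma_tW(X_t)\to0$ almost surely. This proves (13).

Taking $\gamma_t=1/t$ and applying Kronecker's lemma proves part 1.

**Step 3. Limits of the proposal matrix.** The RAM update is
$$\Sigma_{t+1}-\Sigma_t=\eta_t(\alpha_t-\alpha_*)\frac{Z_tZ_t^\top}{Z_t^\top\Sigma_t^{-1}Z_t}.$$
On $\mathcal K$, the factor after $\eta_t$ is bounded. Its conditional mean is Lipschitz in $\Sigma_t$, uniformly in $X_t$. By martingale convergence and (13) with $\gamma_t=\eta_t$, on $\mathcal A_{\mathcal K,s}$ we have
$$\Sigma_{t+1}=\Sigma_t+\eta_t\big(h(\Sigma_t)+\xi_t\big),\qquad\text{where }\sum_t\eta_t\xi_t\text{ converges}.$$

We use the following standard result (Benaïm, 1999, Proposition 4.1, Theorem 5.7 and Proposition 6.4). Suppose such a recursion stays in a compact set, with $\eta_t\to0$, $\sum_t\eta_t=\infty$ and $h$ locally Lipschitz. Suppose $\langle\nabla\Phi,h\rangle>0$ outside $\mathcal Z=\{h=0\}$, and $\Phi(\mathcal Z)$ has empty interior. Then all limit points lie in $\mathcal Z$.

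Proposition 1 gives the strict inequality and identifies $\mathcal Z$ with the critical set of $\Phi$. Sard's theorem gives the empty interior. On $\mathcal Z$, the equation $\operatorname{tr}(\Sigma^{-1}h(\Sigma))=0$ says that $\mathbb E\,a(\Sigma^{1/2}U)=\alpha_*$. So the stationary acceptance rate at $\Sigma_t$ tends to $\alpha_*$. Applying (13) with $\gamma_t=1/t$ to the conditional mean of $\alpha_t$, together with the martingale strong law, completes part 2.

**Step 4. Elliptical targets.** For completeness we identify $\mathcal Z$; compare Vihola (2012). By affine equivariance, take $\Sigma_\pi=I$. The superlevel sets of $\pi$ are balls, so $a(z)=a_0(|z|)$, where $a_0$ is continuous and nonincreasing from $1$ to $0$.

The radius $|U|$ is independent of $u$ and has a positive density on $(0,\infty)$. Hence $\bar a(r)=\mathbb E\,a_0(r|U|)$ decreases continuously and strictly from $1$ to $0$. The equation $h(\Sigma)=0$ reads
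$$\mathbb E\Big[\big(\bar a(\sqrt{u^\top\Sigma u})-\alpha_*\big)uu^\top\Big]=0.$$
Work in an eigenbasis of $\Sigma$. If $\lambda_i>\lambda_j$, exchanging the coordinates $u_i$ and $u_j$ shows that $\mathbb E[\bar a(\sqrt{u^\top\Sigma u})(u_i^2-u_j^2)]<0$, a contradiction. Thus $\mathcal Z=\{\lambda_*I\}$, where $\bar a(\sqrt{\lambda_*})=\alpha_*$. ∎

## C Missing Proofs in Section 5

### C.1 Proof of Theorem 3

Fix an integer $\Lambda$ with $\Sigma_1\in[1/\Lambda,\Lambda]$. Consider the algorithm that skips updates leaving this interval. It agrees with RAM until its first skip, so it suffices to show that a skip occurs almost surely.

**Step 1. Drift in the tails.** For large $|x|$ and $|z|\le|x|/2$, the acceptance probability is
$$1-(1+\kappa)(z/x)^++O\big((1+z^2)/x^2\big).$$
Larger proposals contribute negligibly, since they are Gaussian. The mean displacement is therefore $O(1/|x|)$. For fixed $p\ge2$, Taylor expansion gives
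$$\mathbb E\big[|X_{t+1}|^p-|x|^p\;\big|\;\mathcal F_t,\,X_t=x\big]=\tfrac12\,p\,\Sigma_t\,|x|^{p-2}\big(p-2-\kappa+o(1)\big),$$
uniformly over $\Sigma_t\in[1/\Lambda,\Lambda]$.

Choose $p>2+\kappa$ with $\gamma<2/p$. There is $R$ such that, on $\{|x|\ge R\}$, the drift of $|X_t|^p$ is nonnegative and the drift of $X_t^2$ is at most $-c$.

**Step 2. Reaching distance $r$.** Let $r$ be large. From $(-R,R)$, the chain moves to $\{2R\le|x|\le3R\}$ with probability at least $c$. From there, let $T$ be the exit time from $\{R\le|x|<r\}$. The drift of $X_t^2$ gives $\mathbb E\,T\le C$. Optional stopping gives
$$(2R)^p\le\mathbb E|X_T|^p\le R^p+(2r)^p\Pr[|X_T|\ge r]+o(1).$$
The last term accounts for overshoots beyond $2r$. It is at most $\mathbb E\,T$ times a Gaussian tail moment, and tends to zero as $r\to\infty$.

Thus each visit to $(-R,R)$ has conditional probability at least $cr^{-p}$ of being the last one before the chain reaches $\{|x|\ge r\}$. The expected number of such visits is at most $Cr^p$. The drift of $X_t^2$ is at most $-c+C\mathbf 1\{|X_t|<R\}$. So from any state and time, the expected time to reach $\{|x|\ge r\}$ is at most $C(r^2+r^p)$.

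**Step 3. A long run of high acceptance probabilities.** Choose $\beta$ and $\beta'$ with $\gamma<\beta'<2\beta<2/p$. Put $r=n^\beta$ and $k=\lfloor n^{\beta'}\rfloor$. Since $r^p=o(n)$, the chain reaches $\{|x|\ge r\}$ during $[n,2n]$ with probability tending to one.

Consider the next $k$ steps, stopped if $|X_t|<r/2$. The accumulated drift is $O(k/r)=o(r)$, and the martingale part has variance $O(k)=o(r^2)$. Hence, with probability tending to one, the chain stays in $\{|x|\ge r/2\}$ and all $k$ proposals have length at most $\sqrt r$.

On this event, each of the $k$ acceptance probabilities is $1-O(r^{-1/2})$. If no update is skipped, $\log\Sigma_t$ increases by at least $ck(3n)^{-\gamma}$, which exceeds $2\log\Lambda$ for large $n$. This is impossible within $[1/\Lambda,\Lambda]$. Letting $n\to\infty$ shows that a skip occurs almost surely. ∎
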